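\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The length metric for orthogonal projections]
{The length metric on the set of orthogonal projections via the
Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof that two orthogonal projections $P$ and
$Q$ are at length distance less than $\frac\pi2$ exactly when $\norm{P-Q}<1$,
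and that they are then joined by a geodesic of length $\arcsin\norm{P-Q}$.
The main step, the lower bound on the length of an arbitrary continuous path,
is reduced to the Cauchy--Schwarz inequality and the identity
$\sin^2\alpha-\sin^2\beta=\sin(\alpha-\beta)\sin(\alpha+\beta)$.
As an application, we recover the estimate of Makarov and Seelmann on the
variation of spectral subspaces.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Makarov
and Seelmann \cite[Theorem 4.3]{MS} on the set $\cP$ of orthogonal projections
in a complex Hilbert space $\cH\neq\{0\}$. A norm continuous path
$\gamma\colon[a,b]\to\cP$ has the length
\[
 l(\gamma)=\sup_{a=t_0<\dots<t_n=b}\
 \sum_{j=1}^{n}\norm{\gamma(t_j)-\gamma(t_{j-1})},
\]
and the length metric $\rho(P,Q)\in[0,\infty]$ is the infimum of $l(\gamma)$
over all such paths from $P$ to $Q$. By a geodesic we mean a path with
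$\rho(\gamma(t),\gamma(s))=|t-s|$ for all $s$ and $t$.

The theorem says that $(\cP,\rho)$ is $\frac\pi2$-geodesic, that is, points at
distance less than $\frac\pi2$ are joined by a geodesic. It also identifies
these pairs of points as those with $\norm{P-Q}<1$, and shows that for them
\[
 \rho(P,Q)=\arcsin\norm{P-Q}=\norm{\Theta},
\]
with $\Theta$ the operator angle between the ranges. Earlier versions of this
result are due to Porta and Recht \cite{PR}, Phillips \cite{Ph}, and Brown
\cite{Br}; see also \cite[Theorem 3.5]{ACS}.

A candidate for the geodesic is easy to write down. The work lies in showing
that no path is shorter, that is, in the inequality
\[
 \arcsin\norm{\gamma(b)-\gamma(a)}\le l(\gamma),
\]
called the Arcsine Law in \cite{MS}. It has been obtained from a differential
inequality for angular operators, from a comparison with great circles on a
sphere, and from the triangle inequality for the maximal angle between
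subspaces. We need none of these. We fix a unit vector $x$ and follow the real
number $\arcsin\norm{\gamma(t)x}$ along the path. A single computation shows
both that this number cannot move faster than $\gamma$, and that its total
change controls the quadratic form of $\gamma(b)-\gamma(a)$ at $x$.

The plan of the note is the following.

Section \ref{sec:prelim} contains the computation just mentioned.

In Section \ref{sec:paths} we deduce the Arcsine Law and recall, with proof,
the classical rotation of one projection into another.

In Section \ref{sec:geod} we prove the theorem and compare the argument with
the earlier ones. Up to that point we use only basic Hilbert space theory,
including the continuous functional calculus.

Section \ref{sec:appl}, which is not part of the proof, treats the application
to spectral subspaces.

\section{Preliminaries}\label{sec:prelim}

For $P\in\cP$ write $P^\perp=I-P$. Given a unit vector $x\in\cH$, define the
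angle $\varphi_x(P)\in[0,\frac\pi2]$ by
\[
 \norm{Px}=\sin\varphi_x(P),\qquad \norm{P^\perp x}=\cos\varphi_x(P).
\]
The next lemma places the change of this angle between the quadratic form and
the norm of the difference of the projections.

\begin{lemma}\label{lem:key}
For all $P,Q\in\cP$ and every unit vector $x\in\cH$,
\begin{equation}\label{eq:key}
 |\langle(P-Q)x,x\rangle|\le\sin|\varphi_x(P)-\varphi_x(Q)|\le\norm{P-Q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=P-Q$, $\alpha=\varphi_x(P)$, and $\beta=\varphi_x(Q)$. Then
\begin{equation}\label{eq:form}
 |\langle Dx,x\rangle|=|\sin^2\alpha-\sin^2\beta|
 =\sin|\alpha-\beta|\,\sin(\alpha+\beta),
\end{equation}
which gives the left inequality. Since
$D=PQ^\perp-P^\perp Q=PDQ^\perp+P^\perp DQ$, the Cauchy--Schwarz inequality
yields
\begin{align*}
 |\langle Dx,x\rangle|
 &=|\langle DQ^\perp x,Px\rangle+\langle DQx,P^\perp x\rangle|\\
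 &\le\norm{D}\,(\cos\beta\sin\alpha+\sin\beta\cos\alpha)
 =\norm{D}\sin(\alpha+\beta).
\end{align*}
If $\alpha\neq\beta$, then $\sin(\alpha+\beta)>0$, and comparison with
\eqref{eq:form} gives the right inequality. If $\alpha=\beta$, it is trivial.
\end{proof}

As $P-Q$ is self-adjoint, the supremum over $x$ of the left end of
\eqref{eq:key} equals the right end:
\begin{equation}\label{eq:norm}
 \sup_{\norm{x}=1}|\langle(P-Q)x,x\rangle|=\norm{P-Q}.
\end{equation}
In particular, $\norm{P-Q}\le1$.

\section{Continuous paths of projections}\label{sec:paths}

We begin with the lower bound on the length of a path. No smoothness is
assumed.

\begin{lemma}[The Arcsine Law]\label{lem:arcsin}
Every continuous path $\gamma\colon[a,b]\to\cP$ from $P$ to $Q$ satisfies
\[
 \arcsin\norm{P-Q}\le l(\gamma).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $x$ and put $\delta=|\varphi_x(P)-\varphi_x(Q)|$. If
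$\delta>0$, the intermediate value theorem provides, for every $n$, points
$a=t_0<\dots<t_n=b$ at which the continuous function
$t\mapsto\varphi_x(\gamma(t))$ passes from $\varphi_x(P)$ to $\varphi_x(Q)$ in
equal steps of size $\delta/n$. By the right inequality in \eqref{eq:key},
\[
 l(\gamma)\ge\sum_{j=1}^n\norm{\gamma(t_j)-\gamma(t_{j-1})}
 \ge n\sin\frac{\delta}{n}.
\]
Letting $n\to\infty$ we get $\delta\le l(\gamma)$, which also holds if
$\delta=0$. Since $\delta\le\frac\pi2$, the left inequality in \eqref{eq:key}
now gives
\[
 \arcsin|\langle(P-Q)x,x\rangle|\le\delta\le l(\gamma).
\]
Take the supremum over $x$ and use \eqref{eq:norm}.
\end{proof}

The bound is attained by a rotation. The construction is classical: the
operator $e^{\ii H}$ below is the direct rotation of Davis \cite{Da}, and the
path $P_t$ is the geodesic of \cite{PR}.

\begin{lemma}\label{lem:rot}
Let $P,Q\in\cP$ satisfy $\norm{P-Q}<1$, and put $J=2P-I$. There is a
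self-adjoint operator $H$ with $\norm{H}<\frac\pi2$ and $JHJ=-H$ such that the
projections $P_t=e^{\ii tH}Pe^{-\ii tH}$ satisfy $P_1=Q$ and
\begin{equation}\label{eq:chord}
 \norm{P_t-P_s}=\sin\bigl(|t-s|\,\norm{H}\bigr),\qquad s,t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The operator $U=(2Q-I)J$ is a product of two self-adjoint unitaries, and
$JUJ=U^*$. Since $U-I=2(Q-P)J$ has norm less than $2$, we have
$-1\notin\spec(U)$. Thus we may set $H=\frac12\arg U$, where $\arg$ takes
values in $(-\pi,\pi)$. Then $H=H^*$, $\norm{H}<\frac\pi2$, $e^{2\ii H}=U$, and
$JHJ=\frac12\arg U^*=-H$. Consequently,
\[
 2P_t-I=e^{\ii tH}Je^{-\ii tH}=e^{2\ii tH}J.
\]
For $t=1$ this equals $UJ=2Q-I$, so $P_1=Q$. Moreover,
\[
 \norm{P_t-P_s}=\tfrac12\norm{e^{2\ii tH}-e^{2\ii sH}}
 =\max_{\lambda\in\spec(H)}|\sin((t-s)\lambda)|,
\]
which is \eqref{eq:chord} because the sine increases on $[0,\frac\pi2]$.
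\end{proof}

\section{Geodesics in the length space $(\cP,\rho)$}\label{sec:geod}

Suppose that $\Ran Q$ is the graph $\cG(X)=\{u+Xu\mid u\in\Ran P\}$ of a
bounded operator $X\colon\Ran P\to\Ran P^\perp$. Then $X$ is unique, and the
operator angle between $\Ran P$ and $\Ran Q$ is defined as
$\Theta=\arctan\sqrt{X^*X}$.

The two preceding lemmas combine to give the full statement of
\cite[Theorem 4.3]{MS}.

\begin{theorem}\label{thm:main}
For $P,Q\in\cP$ the conditions $\rho(P,Q)<\frac\pi2$ and $\norm{P-Q}<1$ are
equivalent. If they hold, then $P$ and $Q$ are joined by a geodesic, $\Ran Q$
is the graph of a bounded operator from $\Ran P$ to $\Ran P^\perp$, and
\[
 \rho(P,Q)=\arcsin\norm{P-Q}=\norm{\Theta}.
\]
In particular, $(\cP,\rho)$ is $\frac\pi2$-geodesic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:arcsin}, $\arcsin\norm{P-Q}\le\rho(P,Q)$ for every pair of
projections. Hence $\rho(P,Q)<\frac\pi2$ implies $\norm{P-Q}<1$.

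Now let $\norm{P-Q}<1$, and take $J$, $H$, and $P_t$ from Lemma \ref{lem:rot}.
By \eqref{eq:chord}, the path $t\mapsto P_t$ is Lipschitz with constant
$\norm{H}$. Therefore, for $s,t\in[0,1]$,
\[
 |t-s|\,\norm{H}=\arcsin\norm{P_t-P_s}\le\rho(P_t,P_s)\le|t-s|\,\norm{H}.
\]
Equality holds throughout. Thus
$\rho(P,Q)=\arcsin\norm{P-Q}=\norm{H}<\frac\pi2$, and the path, linearly
reparametrized on $[0,\norm{H}]$, is a geodesic from $P$ to $Q$ (a single point
if $H=0$).

It remains to identify $\norm{H}$ with $\norm{\Theta}$. Since
$\norm{H}<\frac\pi2$ and $JHJ=-H$, the operator $\cos H$ is invertible and
commutes with $J$, so it maps $\Ran P$ onto itself. The bounded skew-adjoint
operator $\ii\tan H$ anticommutes with $J$, so it has the form
\[
 \ii\tan H=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix}
 \quad\text{on }\ \cH=\Ran P\oplus\Ran P^\perp,
\]
where $\norm{X}=\norm{\tan H}=\tan\norm{H}$. From
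$e^{\ii H}=(I+\ii\tan H)\cos H$ we obtain
\[
 \Ran Q=e^{\ii H}\Ran P=(I+\ii\tan H)\Ran P=\cG(X),
\]
and $\norm{\Theta}=\arctan\norm{X}=\norm{H}$.
\end{proof}

\begin{remark}
The simplification lies in Lemmas \ref{lem:key} and \ref{lem:arcsin}. The
earlier routes to the lower bound require the following.

(i) The proof in \cite{MS} uses an addition formula for angular operators,
their differentiability along smooth paths, a differential inequality with a
continuation argument, and an approximation of continuous paths by piecewise
smooth ones.

(ii) The method of \cite{PR} passes to a representation of the algebra adapted
to the geodesic and appeals to the minimality of great circles on a Hilbert
sphere.

(iii) The closest route first proves that $\arcsin\norm{P-Q}$ satisfies the
triangle inequality, a result of Brown \cite{Br}, and then refines partitions.
Albeverio and Motovilov \cite[Lemma 2.15]{AM} derive that inequality from the
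extremal property of direct rotations and a bound on the spectrum of a product
of unitaries. A more elementary derivation treats the maximal angle as a
Hausdorff distance between unit spheres (see, e.g., \cite[Appendix B]{LW} in
finite dimensions). It rests on two further facts: the triangle inequality for
angles between vectors, and the formula
$\norm{P-Q}=\max\{\norm{Q^\perp P},\norm{P^\perp Q}\}$
from \cite[Section 34]{AG}.

Lemma \ref{lem:key} replaces all of this except the passage to the limit in a
partition. The triangle inequality, which we never use, becomes a by-product.
Indeed, \eqref{eq:key} and \eqref{eq:norm} exhibit the maximal angle as a
uniform distance between real functions:
\[
 \arcsin\norm{P-Q}=\sup_{\norm{x}=1}|\varphi_x(P)-\varphi_x(Q)|.
\]
\end{remark}

\begin{remark}
The ingredients of Lemma \ref{lem:key} have precedents. The splitting
$P-Q=PQ^\perp-P^\perp Q$ is the classical one behind the formula from
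\cite{AG}. The Cauchy--Schwarz step is a finite-difference analogue of the
argument by which Mandelstam and Tamm \cite{MT} bound the rate of change of the
expectation of a projection. The right inequality in \eqref{eq:key} also
follows from the two facts named in (iii), so we claim no novelty for its
statement. What is offered here is its direct proof, and the observation that
the same identity \eqref{eq:form} leads back to the operator norm.
\end{remark}

\section{Applications}\label{sec:appl}

For completeness we derive the estimate of \cite[Theorem 5.2]{MS}, on which the
perturbation bounds in \cite[Section 6]{MS} are based. As in that paper, one
bounds the speed of the spectral projections and applies the Arcsine Law. We
use the following standard result.

\begin{proposition}[{\cite{BDM,SN}; see \cite[Theorem 3.2]{AM}}]\label{prop:syl}
Let $\Lambda_0$ and $\Lambda_1$ be bounded self-adjoint operators on Hilbert
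spaces $\cH_0$ and $\cH_1$ whose spectra are at distance $d>0$. Then every
bounded operator $Y\colon\cH_0\to\cH_1$ satisfies
\[
 \norm{Y}\le\frac{\pi}{2d}\,\norm{Y\Lambda_0-\Lambda_1Y}.
\]
\end{proposition}

A family of sets $\omega_t$ is called upper semicontinuous if, for every $t$
and $\varepsilon>0$, the set $\omega_s$ lies in the
$\varepsilon$-neighborhood of $\omega_t$ for all $s$ close to $t$.

\begin{theorem}\label{thm:appl}
Let $[a,b]\ni t\mapsto B_t$ be a $C^1$ path of bounded self-adjoint operators.
Suppose that $\spec(B_t)=\omega_t\cup\Omega_t$, where $\omega_t$ and $\Omega_t$
are disjoint nonempty closed sets forming upper semicontinuous families. Then
the spectral projections $P_t$ of $B_t$ for $\omega_t$ satisfy
\begin{equation}\label{eq:appl}
 \arcsin\norm{P_b-P_a}\le\rho(P_a,P_b)
 \le\frac\pi2\int_a^b\frac{\norm{\dot B_t}}{\dist(\omega_t,\Omega_t)}\,dt.
\end{equation}
The first inequality is an equality if $\norm{P_b-P_a}<1$, in particular if the
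right-hand side is less than $\frac\pi2$.
\end{theorem}

\begin{proof}
By upper semicontinuity, the contour in the Riesz formula
$P_t=\frac1{2\pi\ii}\int_\Gamma(\zeta-B_t)^{-1}d\zeta$ can be chosen locally
independent of $t$. Hence $t\mapsto P_t$ is $C^1$.

Fix $t$, and let $\Lambda_0$ and $\Lambda_1$ be the parts of $B_t$ in
$\Ran P_t$ and $\Ran P_t^\perp$. Differentiating $P_t^2=P_t$ shows that the
self-adjoint operator $\dot P_t$ is off-diagonal with respect to these
subspaces. Thus $\norm{\dot P_t}=\norm{Y}$ for
$Y=P_t^\perp\dot P_t|_{\Ran P_t}$. Differentiating $P_tB_t=B_tP_t$ gives
\[
 Y\Lambda_0-\Lambda_1Y=P_t^\perp\dot B_t|_{\Ran P_t},
\]
so Proposition \ref{prop:syl} yields
\[
 \norm{\dot P_t}\le\frac\pi2\,\frac{\norm{\dot B_t}}{\dist(\omega_t,\Omega_t)}.
\]
The denominator is positive and lower semicontinuous in $t$, so the right-hand
side is integrable. Since $\rho(P_a,P_b)\le\int_a^b\norm{\dot P_t}\,dt$, the
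claims follow from Lemma \ref{lem:arcsin} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
In \cite[Theorem 5.2]{MS} the first relation in \eqref{eq:appl} is written as
an equality without restriction. Some restriction is needed. In infinite
dimensions there are unitarily equivalent projections whose length distance
exceeds $\frac\pi2$ (see \cite{Br}), and one may take for $B_t$ a smooth path
of projections joining them.
\end{remark}

\end{document}
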